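\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\bd}{\bar d}
\newcommand{\hZ}{\widehat Z}
\newcommand{\tO}{\widetilde O}
\newcommand{\ep}{\epsilon}
\newenvironment{proc}[1]
{\par\medskip\hrule\smallskip\noindent\textbf{#1}\par\smallskip\hrule\smallskip\noindent\ignorespaces}
{\par\smallskip\hrule\medskip}

\title{A Sequential Algorithm for Updating and Counting Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that keeps a simple graph exactly uniformly distributed while its degree sequence changes. A change of two units of degree takes $O(1)$ expected time whenever $d_{\max}^2\le(2-\tau)m$, where $m$ is the number of edges and $\tau>0$ is fixed. The constant $2$ is best possible: with $d_{\max}^2\le(2+\tau)m$, a single change can force $\Omega(\sqrt m)$ edges to be altered.

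In the same range we obtain a fully polynomial randomized approximation scheme (FPRAS) for the number of graphs, with running time $\tO(m\ep^{-2})$. The scheme of Bayati, Kim and Saberi needs $d_{\max}=O(m^{1/4-\tau})$ and time $O(m\,d_{\max}\ep^{-2})$. Both algorithms also apply to the dense sequences that are tame in the sense of Barvinok and Hartigan.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about sampling and counting simple graphs with prescribed degrees. Such graphs are the usual null model for an observed network, and they serve as topologies for peer-to-peer systems \cite{CDG}. In both uses the graphs are large and the degrees change over time. Bayati, Kim and Saberi \cite{BKS} treated sequences with $m$ edges and maximum degree $d_{\max}=O(m^{1/4-\tau})$. Their sequential algorithm produces an asymptotically uniform graph in time $O(m\,d_{\max})$, and it yields an FPRAS with running time $O(m\,d_{\max}\ep^{-2}\log(1/\delta))$. The guarantee concerns only the final graph, so the algorithm must start again if a degree changes. We give a sequential algorithm in which the graph is exactly uniform after every step, and the steps may follow any prescribed evolution of the degrees.

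\paragraph{The Result.}
An \emph{update} replaces the degree sequence by one at $\ell_1$-distance two. When $d_{\max}^2\le(2-\tau)m$, we turn a uniform graph with the old degrees into a uniform graph with the new degrees in constant expected time. We show that this becomes impossible if $2-\tau$ is replaced by $2+\tau$. The main subroutine also gives an FPRAS with running time $\tO(m\ep^{-2}\log(1/\delta))$ for $d_{\max}^2\le(2-\tau)m$, where $\tO$ hides logarithmic factors. This range contains the $d$-regular sequences with $d\le(1-\tau)n$ and also very irregular ones.

\paragraph{Related Work.}
McKay and Wormald \cite{MW} sampled exactly for $d_{\max}=O(m^{1/4})$, and Arman, Gao and Wormald \cite{AGW} reduced the expected time in that range to $O(m)$. Riordan and Wormald \cite{RW} recently obtained linear time for regular graphs of degree $O(\sqrt n)$. The sequential approach goes back to Steger and Wormald \cite{SW}; a general form of it is given in \cite{KVV}. All of these algorithms work with one fixed sequence. Dynamic sampling has been studied for graphical models by Feng, Vishnoi and Yin \cite{FVY}. We know of no earlier constant-time exact update for simple graphs with given degrees, even for bounded degrees.

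Markov chains reach more sequences, at a much higher cost. Jerrum and Sinclair \cite{JS90} handled all P-stable families in polynomial time. Fu, Qin and Wang \cite{FQW} proved rapid mixing of the switch chain for all bipartite sequences, and the bound $2n^8$ was then proved for all graphical sequences \cite{OAI}. For dense sequences there are asymptotic formulae \cite{BH,LW}, but their error cannot be lowered for a given input.

\paragraph{Technical Contribution.}
The argument has two parts.
\begin{enumerate}
\item For two neighbouring degree sequences we construct a local correspondence between their graphs. It looks at $O(\log(1/\eta))$ vertex pairs and fails with probability at most $\eta$. Edge probabilities need not be small for this.
\item We repair the failures exactly by a subcritical recursion. The same recursion estimates the ratio of the two counts with small variance.
\end{enumerate}
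Several ingredients have precedents. The approximate edge probabilities are those of the maximum entropy model \cite{BH,CDS}. Comparing counts through local identities is the method of Liebenau and Wormald \cite{LW}, and the use of short alternating paths goes back to \cite{JMS}. Keeping the unexposed part of a sample uniform is the idea behind \cite{FH,FVY}. Recursing only when a coin is undecided is due to Anand and Jerrum \cite{AJ}. A coin for a reciprocal also appears in \cite{RW}.

\paragraph{Extensions and Limits.}
Our theorems hold for the wider class of tame sequences defined below. We do not obtain nearly linear time for every graphical sequence, and Theorem~\ref{thm:lower} shows that constant-time updates cannot do so. The constants depend on $\tau$, and we make no attempt to optimize them.

\paragraph{Organization of the Paper.}
Section~\ref{sec:alg} states the results and Section~\ref{sec:idea} describes the procedures. Section~\ref{sec:analysis} proves correctness and the lower bound. Sections~\ref{sec:fail}--\ref{sec:estimates} supply the supporting lemmas, and Section~\ref{sec:var} treats counting.

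\section{The Algorithm}\label{sec:alg}

Let $\bd=(\bd_1,\dots,\bd_n)$ be a degree sequence with sum $M=2m$. Let $\cL(\bd)$ be the set of labelled simple graphs with these degrees. Fix $0<\tau\le1/2$.

\begin{definition}\label{def:tame}
The sequence $\bd$ is \emph{$\tau$-tame} if there are numbers $g_{uv}=g_{vu}$, indexed by the vertices of positive degree and including $u=v$, such that
\[
\tau\le g_{uv}\le 1/\tau,\qquad g_{uv}\bd_u\bd_v\le(1-\tau)M,\qquad \sum_v g_{uv}\bd_v=M .
\]
\end{definition}

Taking $g=1$ shows that $d_{\max}^2\le(2-2\tau)m$ implies $\tau$-tameness. Every $\tau$-tame sequence has $d_{\max}^2\le M/\tau$.

The dense sequences of \cite{BH} are also tame. Their degrees are the row sums of a symmetric matrix with zero diagonal and all other entries in $[\alpha,1-\alpha]$. Put $1/2$ on the diagonal, subtract $1/(2n-2)$ elsewhere, and divide by $\bd_u\bd_v/M$. For large $n$ this gives Definition~\ref{def:tame} with $\tau=\alpha^2/2$.

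We work on a word RAM with random bits. The core of the algorithm is Procedure Transform of Section~\ref{sec:idea}, which carries out one update. A graph can be built from nothing by using it repeatedly.

\begin{proc}{Algorithm GenerateGraph}
\texttt{INPUT:} A graphical $\tau$-tame sequence $\bd$.\\
\texttt{OUTPUT:} A uniform element of $\cL(\bd)$.
\begin{itemize}
\item[(1)] Add $M$ auxiliary vertices of degree $1$, and give the original vertices degree $0$. Call this sequence $d^{(0)}$. Choose a uniform perfect matching of the auxiliary vertices.
\item[(2)] For $t=1,\dots,M$, obtain $d^{(t)}$ from $d^{(t-1)}$ by moving the degree of one auxiliary vertex to the first original vertex that is below its target. Update the graph with Procedure Transform.
\item[(3)] Discard the auxiliary vertices, which are now isolated.
\end{itemize}
\end{proc}

Each $d^{(t)}$ has sum $M$ and arises from $\bd$ by splitting vertices. It is $\tau$-tame, because the pieces of a vertex can inherit its values of $g$.

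\begin{theorem}\label{thm:update}
Consider any sequence of updates, chosen independently of the random bits of the algorithm, along which all degree sequences are graphical and $\tau$-tame. After an initialization in expected time $O(n+m)$, one can maintain a graph that is exactly uniform for the current degrees, in expected time $O(1)$ per update. In particular this holds as long as $d_{\max}^2\le(2-\tau)m$.
\end{theorem}

The range of $d_{\max}$ cannot be enlarged.

\begin{theorem}\label{thm:lower}
For infinitely many $m$ there are graphical sequences $d,d'$ at $\ell_1$-distance two, both satisfying $d_{\max}^2\le(2+\tau)m$, with the following property. In every coupling of uniform elements of $\cL(d)$ and $\cL(d')$, the two graphs differ in $\Omega(\sqrt m)$ edges with probability $1-o(1)$.
\end{theorem}

\begin{theorem}\label{thm:count}
Let $\bd$ be graphical and $\tau$-tame, and let $0<\ep,\delta<1/2$. Algorithm CountGraphs of Section~\ref{sec:idea} returns a number that is within a factor $1\pm\ep$ of $|\cL(\bd)|$ with probability at least $1-\delta$. Its expected running time is $O(n)+\tO(m\ep^{-2}\log(1/\delta))$.
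\end{theorem}

Below, $c$ and $C$, with or without subscripts, are positive constants that depend only on $\tau$. We assume that $M$ exceeds such a constant. For smaller $M$ we enumerate the graphs on the non-isolated vertices in constant time. The symbol $o(1)$ refers to $M\to\infty$.

\section{Definitions and the Main Idea}\label{sec:idea}

Fix a graphical $\tau$-tame \emph{reference sequence} $\bd$, and put $\kappa_v=\bd_v/M$. During an update, the reference is the sequence before the update.

\subsection{Instances and approximate counts}

An \emph{instance} $I=(d,F)$ consists of a nonnegative integer vector $d$ with even sum and a set $F$ of forbidden vertex pairs. Let $\cL(I)$ be the set of simple graphs with degrees $d$ and no edge in $F$, and let $Z(I)=|\cL(I)|$. The \emph{size} of $I$ is $\|d-\bd\|_1+|F|$. We store an instance as the list of its differences from $(\bd,\emptyset)$.

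Write $e_v$ for the unit vector at $v$. Two instances $(d,F)$ and $(d',F')$ are \emph{neighbours} in the following cases.
\begin{itemize}
\item[] Type 1: $F=F'$ and $d-d'=e_a-e_b$ with $a\ne b$.
\item[] Type 2: $F=F'$ and $d-d'=\pm(e_a+e_b)$, where $a=b$ is allowed.
\item[] Type 3: $d=d'$, and $F,F'$ differ in one pair.
\end{itemize}

Let $K=K(\tau)$ be the constant of Lemma~\ref{lem:field} below.

\begin{definition}\label{def:fit}
A \emph{$\gamma$-fit} for $\bd$ consists of rationals $y_v\in[1/K,K]$ and $q_{uv}=q_{vu}$ such that, for all $u$ and $v$,
\[
|q_{uv}(1+x_{uv})-1|\le\gamma\qquad\text{and}\qquad|s_u-1|\le\gamma .
\]
Here $x_{uv}=y_uy_v\bd_u\bd_v/M$, $\rho_{uv}=y_uy_vq_{uv}$ and $s_u=\sum_v\kappa_v\rho_{uv}$.
\end{definition}

We always take $M^{-1/2}\log^4M\le\gamma\le\gamma_0$, where $\gamma_0=\gamma_0(\tau)$ is small. Then $x_{uv}\le C$ and $c\le q_{uv},\rho_{uv}\le C$. One should think of $p_{uv}=x_{uv}/(1+x_{uv})$ as the probability of the edge $uv$.

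\begin{lemma}\label{lem:fit}
\begin{itemize}
\item[(a)] Under updates, a $\gamma_0$-fit for the current sequence can be maintained in time $O(1)$ per update. Each value $y_v,q_{uv},s_u$ is then available in time $O(1)$.
\item[(b)] For $\gamma=M^{-1/2}\log^4M$, $\gamma$-fits for $d^{(0)},\dots,d^{(M)}$ can be produced in turn in total time $\tO(M)$. Each value is then available in time $\tO(1)$.
\end{itemize}
\end{lemma}

Given a fit, put
\[
\hZ(d,F)=\frac{M^{\|d\|_1/2}\prod_{uv\in F}q_{uv}}{\prod_v d_v!\,y_v^{d_v}},
\qquad \zeta(I)=\frac{Z(I)}{\hZ(I)} .
\]
We will see that $\zeta$ takes nearly equal values on neighbours.

\subsection{Inspections}

A \emph{pinning} of $I=(d,F)$ declares some pairs outside $F$ to be edges or non-edges. Its \emph{residual instance} is obtained by adding these pairs to $F$ and subtracting the pinned edges from $d$. Deleting the pinned edges is a bijection from the graphs that agree with the pinning to the graphs of the residual instance.

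An \emph{inspection} of $I$ is a randomized procedure that looks at a graph $G\in\cL(I)$ and returns an outcome $\omega$. Each outcome carries a pinning, with residual instance $I_\omega$, and a \emph{weight} $w_\omega$. We require that $\omega$ is returned with probability $w_\omega\hZ(I)/\hZ(I_\omega)$ if $G$ agrees with the pinning, and never otherwise. If $G$ is uniform, then $\omega$ has probability
\begin{equation}\label{eq:prob}
\Pb_I(\omega)=w_\omega\,\zeta(I_\omega)/\zeta(I),
\end{equation}
and given $\omega$ the residual graph is uniform in $\cL(I_\omega)$.

Inspections can be composed, in which case the weights multiply. Outcomes with the same pinning can be merged, and an outcome can be subdivided at random in any proportions. Apart from random choices that ignore $G$, we use two basic inspections.
\begin{itemize}
\item \emph{Testing a pair} $uv\notin F$. A non-edge has weight $q_{uv}$, and an edge has weight $\rho_{uv}d_ud_v/M$.
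\item \emph{Pinning a uniformly random edge at $a$}, when $d_a\ge1$. The edge $av$ has weight $\rho_{av}d_v/M$.
\end{itemize}

The next lemma is the local correspondence described in the introduction.

\begin{lemma}\label{lem:pair}
There are numbers $T=\Theta(\log(1/\gamma))$ and $\eta=\Theta(\gamma T)$ with the following property. For any two neighbours $I,I'$ of size at most $\frac12\log^3M$, there are inspections of $I$ and of $I'$ that pin at most $2T$ pairs. Their outcomes are divided into good and bad ones, and:
\begin{itemize}
\item[(i)] There is a bijection between the good outcomes of the two inspections that preserves the weight and the residual instance.
\item[(ii)] Let $\beta(I,I')$ be the probability that the inspection of a uniform element of $\cL(I)$ is bad, and define $\beta(I',I)$ likewise. Both are at most $\eta$.
\item[(iii)] For either inspection, there is a procedure that uses no graph and returns each bad outcome $\omega$ with probability $w_\omega/\eta$. Otherwise it returns nothing.
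\end{itemize}
The expected number of operations in each of these procedures is polynomial in $T$ and the size of $I$.
\end{lemma}

We fix these inspections for each unordered pair of neighbours. Summing \eqref{eq:prob} over the good outcomes gives
\begin{equation}\label{eq:ratio}
\zeta(I)\bigl(1-\beta(I,I')\bigr)=\zeta(I')\bigl(1-\beta(I',I)\bigr).
\end{equation}
Put $\theta=2\eta$ and $L=4T$. Every residual instance $I_\omega$ is joined to $I$ by a path of at most $L$ neighbour steps: forbid each pinned pair, and subtract it if it is an edge. Since $\theta L=O(\gamma\log^2(1/\gamma))$, we can choose $\gamma_0$ so that
\begin{equation}\label{eq:small}
\theta L\le1/6 .
\end{equation}

\subsection{Repairing the failures}

By (i), a good outcome converts a graph of $I$ into a graph of $I'$. It remains to undo the bad outcomes of $I$ and to supply the bad outcomes of $I'$. Both are rare, so we handle them recursively. The recursion is stopped at a depth $H=O(\log M)$, where we use slow exact procedures.

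\begin{lemma}\label{lem:slow}
Let $I,I'$ be as in Lemma~\ref{lem:pair}. In expected time $O(M^{C_0})$ one can draw an exactly uniform element of $\cL(I)$, and one can toss a coin whose probability of heads is exactly $\beta(I,I')/\theta$.
\end{lemma}

We take $H=\lceil(C_0+1)\log_2M\rceil$.

\begin{proc}{Procedure Witness$(I,I',h)$}
\texttt{INPUT:} Neighbours $I,I'$ and a depth $h$.\\
\texttt{OUTPUT:} Each bad outcome $\omega$ of the inspection of $I$ with probability $\Pb_I(\omega)/\theta$, and otherwise nothing. The call \emph{succeeds} if it returns an outcome. At depth $H$ only success or failure is needed, and we use the coin of Lemma~\ref{lem:slow}.
\begin{itemize}
\item[(1)] Draw $\omega$ by Lemma~\ref{lem:pair}(iii). If nothing is drawn, return nothing. Let $I=J_0,\dots,J_\ell=I_\omega$ be a path of neighbours with $\ell\le L$.
\item[(2)] For $i=1,\dots,\ell$:
\begin{itemize}
\item[(a)] With probability $\theta$, call Witness$(J_{i-1},J_i,h+1)$. If it succeeds, return nothing.
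\item[(b)] Draw $j\ge0$ with probability $(1-\theta)\theta^j$, and call Witness$(J_i,J_{i-1},h+1)$ independently $j$ times. Unless all these calls succeed, return nothing.
\end{itemize}
\item[(3)] Return $\omega$ with probability $\frac12(1-\theta)^{-\ell}$, and otherwise nothing.
\end{itemize}
\end{proc}

\begin{proc}{Procedure Transform$(I,I',h)$}
\texttt{INPUT:} Neighbours $I,I'$, a depth $h$, and a uniform graph in $\cL(I)$.\\
\texttt{OUTPUT:} A uniform graph in $\cL(I')$. At depth $H$ it is drawn afresh by Lemma~\ref{lem:slow}. To \emph{carry} the graph along a path means to apply Transform at depth $h+1$ to each step of the path.
\begin{itemize}
\item[(1)] With probability $\theta$, call Witness$(I',I,h)$. If it returns $\omega'$, carry the graph from $I$ through $I'$ to $I'_{\omega'}$, add the pinned edges of $\omega'$, and stop.
\item[(2)] Run the inspection of $I$. Let $\omega$ be its outcome, and delete the pinned edges of $\omega$.
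\item[(3)] If $\omega$ is good, add the pinned edges of the corresponding outcome of $I'$, and stop. Otherwise carry the graph from $I_\omega$ back to $I$, and go to step (2).
\end{itemize}
\end{proc}

An update from $\bd$ to $d'$ is the call Transform$((\bd,\emptyset),(d',\emptyset),0)$ with $\gamma=\gamma_0$. Every instance met at depth $h$ has size $O((h+1)L)=O(\log^2M)$, so Lemmas~\ref{lem:pair} and~\ref{lem:slow} apply throughout.

\subsection{Counting}

Counting follows the same sequences $d^{(t)}$ as GenerateGraph, but it needs no graph.

\begin{proc}{Algorithm CountGraphs}
\texttt{INPUT:} A graphical $\tau$-tame sequence $\bd$, and numbers $\ep,\delta$.\\
\texttt{OUTPUT:} An estimate of $|\cL(\bd)|$.
\begin{itemize}
\item[(1)] Put $\gamma=M^{-1/2}\log^4M$, $k=\lceil400M\theta^2\ep^{-2}\rceil$ and $N=(M-1)!!$.
\item[(2)] For $t=1,\dots,M$, let $I=(d^{(t-1)},\emptyset)$ and $I'=(d^{(t)},\emptyset)$, and use a $\gamma$-fit for $d^{(t-1)}$. Let $b_t$ be $\theta$ times the fraction of successes in $k$ calls of Witness$(I,I',0)$. Define $b'_t$ likewise from Witness$(I',I,0)$. Multiply $N$ by
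\[
\frac{\hZ(I')}{\hZ(I)}\cdot\frac{1-b_t}{1-b'_t}.
\]
\item[(3)] Return the median of $O(\log(1/\delta))$ independent values of $N$.
\end{itemize}
\end{proc}

\section{Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:correct}
Procedures Witness and Transform have the stated output distributions.
\end{lemma}

\begin{proof}
We use downward induction on $h$. The case $h=H$ is Lemma~\ref{lem:slow}.

Consider Witness. Write $\beta=\beta(J_{i-1},J_i)$ and $\beta'=\beta(J_i,J_{i-1})$. Step (2a) is passed with probability $1-\beta$. Step (2b) is passed with probability
\[
\sum_{j\ge0}(1-\theta)\theta^j(\beta'/\theta)^j=\frac{1-\theta}{1-\beta'} .
\]
By \eqref{eq:ratio}, the product is $(1-\theta)\zeta(J_i)/\zeta(J_{i-1})$. The probability in step (3) is at most $1$ by \eqref{eq:small}. Hence $\omega$ is returned with probability
\[
\frac{w_\omega}{\eta}\cdot(1-\theta)^\ell\,\frac{\zeta(I_\omega)}{\zeta(I)}\cdot\frac{1}{2(1-\theta)^\ell}=\frac{\Pb_I(\omega)}{\theta}.
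\]

Now consider Transform. The uniform distribution on $\cL(I')$ is obtained by choosing an outcome $\omega'$ with probability $\Pb_{I'}(\omega')$, and then a uniform graph that agrees with $\omega'$. Step (1) chooses each bad $\omega'$ with this probability, independently of the input graph. By induction it then produces a uniform graph that agrees with $\omega'$.

With the remaining probability $1-\beta(I',I)$ we enter step (2). After a bad outcome the residual graph is uniform, so by induction we return to step (2) with a uniform element of $\cL(I)$. The loop therefore ends with the good outcome $\omega$ with probability $\Pb_I(\omega)/(1-\beta(I,I'))$, and given $\omega$ the residual graph is uniform. By \eqref{eq:prob}, \eqref{eq:ratio} and Lemma~\ref{lem:pair}(i), this probability equals $\Pb_{I'}(\omega')/(1-\beta(I',I))$ for the corresponding outcome $\omega'$. So the good outcomes also receive the right probabilities.
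\end{proof}

The following bound is proved in Section~\ref{sec:time}.

\begin{lemma}\label{lem:time}
At depth $0$, the expected number of operations in Witness and in Transform is polynomial in $T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:update}]
We store the graph in adjacency arrays together with a hash table of its edges. We also keep an array in which each vertex $v$ appears $\bd_v$ times, with pointers from $v$ to its entries. Then each of the following takes $O(1)$ expected time: testing, inserting or deleting an edge, choosing a random edge at a vertex, drawing a vertex from $\kappa$, and changing $\bd$ by an update.

With $\gamma=\gamma_0$, the number $T$ is constant and all coins have rational probabilities with $O(\log M)$ bits. Lemmas~\ref{lem:fit}(a), \ref{lem:correct} and~\ref{lem:time} give the claim for updates. The initialization is Algorithm GenerateGraph, which makes $M$ updates. Its intermediate sequences are graphical, by induction on $t$ and Lemma~\ref{lem:crude} below.
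\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lfloor\sqrt\tau\,n/4\rfloor$. Take a clique on $a_1,\dots,a_k$ and an independent set $b_1,\dots,b_k$, and join $a_i$ to $b_j$ when $j\le i$. Add $n-2k$ vertices adjacent to all others. Call this graph $G_0$ and its degree sequence $d$. Let $d'=d+e_{a_1}+e_{b_k}$. At most $2k^2\le\tau n^2/8$ edges are missing, so both sequences satisfy $d_{\max}^2\le(2+\tau)m$ for large $n$.

Let $G$ realize $d$ or $d'$. The degree sum outside $\{b_1,\dots,b_k\}$, minus the degree sum inside, is the same as in $G_0$ and is as large as possible. Hence the $b_j$ are independent in $G$ and the other vertices form a clique. So $G$ and $G_0$ differ only on pairs $a_ib_j$.

Direct the added edges from $a_i$ to $b_j$, and the removed edges from $b_j$ to $a_i$. All these arcs go forward in the order $b_1,a_1,b_2,a_2,\dots$. For $d$ they form a circulation, so $G=G_0$. For $d'$ they form a unit flow, and so a single increasing path from $a_1$ to $b_k$.

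Each subset $\{j_1<j_2<\cdots\}$ of $\{2,\dots,k-1\}$ gives such a path, namely $a_1,b_{j_1},a_{j_1},b_{j_2},a_{j_2},\dots,b_k$. Thus $|\cL(d')|\ge2^{k-2}$. A path is determined by its vertices, so at most $\sum_{i\le k/20}\binom{2k}{i}\le2^{k/2}$ paths have $k/20$ or fewer arcs. A uniform element of $\cL(d')$ therefore differs from $G_0$ in more than $k/20=\Omega(\sqrt m)$ edges, with probability $1-o(1)$.
\end{proof}

\section{Probability of Failure of an Inspection}\label{sec:fail}

This section proves Lemma~\ref{lem:pair}. We need one estimate on the true counts, which is proved in Section~\ref{sec:estimates}.

\begin{lemma}\label{lem:crude}
If $I,I'$ are neighbours of size at most $\log^3M$, then $0<\zeta(I)\le C\zeta(I')$.
\end{lemma}

The inspections proceed in rounds. In one round the discrepancy between the two instances may stay, move or disappear.

\begin{lemma}\label{lem:round}
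Let $I,I'$ be neighbours of size at most $\log^3M$. There is a family of \emph{regular} outcomes $\omega$. Each consists of a pinning of $I$, a pinning of $I'$ and a weight $\pi_\omega$, with $\sum\pi_\omega\le1$, and the following hold.
\begin{itemize}
\item[(a)] Each of $I,I'$ has an inspection, pinning at most two pairs, whose outcomes are the regular ones, with weights $\pi_\omega$, and some \emph{errors}. Without a graph, one can draw each error with probability equal to its weight divided by $C_1\gamma$, and otherwise draw nothing.
\item[(b)] For regular $\omega$, the instances $I_\omega,I'_\omega$ are equal or are neighbours of type 1 or 2. Call $\omega$ \emph{lucky} if they are equal, or if the type changes from 2 to 1. The lucky outcomes have total weight at least $c_1/2$.
\item[(c)] Without a graph, one can draw each regular $\omega$ with probability $\pi_\omega$, and otherwise draw nothing. This procedure first raises a flag with probability exactly $c_1$. If the flag is raised, it returns a lucky outcome or nothing.
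\end{itemize}
\end{lemma}

\begin{proof}
Write $I=(d,F)$ and $I'=(d',F')$. In every instance of size $O(\log^3M)$, the weights for testing a pair $uv$ are
\begin{equation}\label{eq:weights}
1-p_{uv}+O(\gamma)\ \text{ for a non-edge},\qquad p_{uv}+O(\gamma)\ \text{ for an edge}.
\end{equation}
This follows from Definition~\ref{def:fit}, since the product of the two degrees is $\bd_u\bd_v+O(\sqrt M\log^3M)$.

\emph{Type 1.} Let $d-d'=e_a-e_b$, so that $d_a\ge1$ and $d'_b\ge1$. Let $U$ consist of $a$, $b$, the vertices in pairs of $F$, and the vertices $v$ with $d_v\ne\bd_v$. Fix a constant $0<\lambda\le1/2$ such that $\lambda\rho_{uv}\le1/2$ for all $u,v$.

We inspect $I$ as follows. With probability $\lambda$, pin a random edge $av$ at $a$. Otherwise choose $v$, without looking at the graph, with probability
\[
\frac{\kappa_v(1-\lambda\rho_{av})}{1-\lambda s_a}.
\]
This is done by rejection from $\kappa$. If $v\in U$, stop with an error. If $v\notin U$, test whichever of the pairs $av,bv$ are not yet pinned. The outcome is $v$ together with the two pinned values. We inspect $I'$ in the same way, with $a$ and $b$ exchanged.

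For each $v$, compare this with an ideal experiment. Draw independent bits $\xi_a,\xi_b,A,B$ with means $p_{av},p_{bv},\lambda\rho_{av},\lambda\rho_{bv}$. Pin the pairs $(av,bv)$ to
\[
(\max(\xi_a,A),\ \xi_b)\ \text{ in } I,\qquad(\xi_a,\ \max(\xi_b,B))\ \text{ in } I'.
\]
Let $\mu_v$ be the joint law of these two pinnings. For $v\notin U$, the first branch of the inspection of $I$ reaches $v$ with weight $\kappa_v\lambda\rho_{av}$. The second branch reaches it with weight $\kappa_v(1-\lambda\rho_{av})(1+O(\gamma))$, because $s_a=1+O(\gamma)$. By \eqref{eq:weights}, the weight of each outcome at $v$, divided by $\kappa_v$, is within $C_2\gamma$ of its probability under the corresponding marginal of $\mu_v$. The same holds for $I'$.

For $v\notin U$ and a pair $\sigma$ of pinnings, define the regular outcome $\omega=(v,\sigma)$ to have weight
\begin{equation}\label{eq:clip}
\pi_\omega=\kappa_v\max\bigl(\mu_v(\sigma)-C_2\gamma,\,0\bigr).
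\end{equation}
On either side, the regular weights with a given pinning add up to at most the weight of that pinning. We may therefore subdivide each outcome into regular outcomes and a remainder, which we declare an error. Outcomes of weight zero are omitted. In particular, no regular outcome makes a degree negative.

The errors at a vertex $v\notin U$ have weight $O(\gamma\kappa_v)$. They can be drawn by choosing $v$ from $\kappa$ and accepting with the appropriate probability. The errors with $v\in U$ have total weight $O(|U|/\sqrt M)=O(\gamma)$, and they can be listed. This proves (a).

For (b), the two residual instances have the same forbidden set. The difference of their degree vectors depends on where the two pinnings disagree:
\[
\begin{array}{c|cccc}
\text{disagreement}&\text{none}&av\text{ only}&bv\text{ only}&av\text{ and }bv\\ \hline
\text{difference}&e_a-e_b&-e_v-e_b&e_a+e_v&0
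\end{array}
\]
The last case occurs when $\xi_a=\xi_b=0$ and $A=B=1$. For every $v$ it has $\mu_v$-probability at least a constant $c_1$. Since $\kappa(U)=o(1)$ and $\gamma$ is small, the lucky outcomes have weight at least $c_1/2$.

For (c), draw $v$ from $\kappa$. If the flag is raised, choose the lucky $\sigma$. If not, choose $\sigma$ from the rest of $\mu_v$, so that $\sigma$ has law $\mu_v$ overall. Discard the result if $v\in U$, and otherwise keep it with the probability that gives \eqref{eq:clip}.

\emph{Type 2.} By symmetry let $d-d'=e_a+e_b$. Inspect $I$ as above, but pin only the pair $av$. Inspect $I'$ by drawing $v$ from $\kappa$ and testing $av$, again with an error if $v\in U$. The ideal experiment pins $av$ to $\max(\xi_a,A)$ in $I$ and to $\xi_a$ in $I'$. The difference remains $e_a+e_b$ unless $\xi_a=0$ and $A=1$. In that case it becomes $e_b-e_v$, which is lucky. The rest of the argument is unchanged.

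\emph{Type 3.} By symmetry let $F'=F\cup\{uv\}$. In $I$ test $uv$, and in $I'$ pin nothing. The ideal experiment finds a non-edge with probability $1-p_{uv}\ge c_1$, and then the residual instances are equal. Otherwise they are neighbours of type 2. By \eqref{eq:weights} we can subtract $C_2\gamma$ as in \eqref{eq:clip} and conclude in the same way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $T$ be even. Apply Lemma~\ref{lem:round} repeatedly to the current pair of residual instances. Stop when they are equal, when an error occurs, or after $T$ rounds. The outcome is the sequence of outcomes of the rounds. It is good if it consists of regular outcomes and ends with equal instances. A regular outcome has the same weight on both sides, which gives (i). All instances met have size at most $\log^3M$, because $T=O(\log M)$.

For (ii), condition on the earlier rounds, so that the residual graph is uniform. By \eqref{eq:prob} and Lemma~\ref{lem:crude}, the probability of each outcome of the next round is within a constant factor of its weight. So an error has probability at most $C_3\gamma$, where we take $C_3\ge C_1$. A lucky outcome has probability at least $c_2$, where we take $c_2\le c_1$. Two lucky rounds in succession end the process. Hence
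\[
\beta(I,I')\le C_3\gamma T+(1-c_2^2)^{T/2}.
\]
Let $T$ be the least even number with $(1-c_2^2)^{T/2}\le\gamma$, and put $\eta=2C_3\gamma T$. This gives (ii).

For (iii), there are two kinds of bad outcome. The first kind ends with an error in some round $t\le T$. For each $t$, with probability $C_1\gamma/\eta$, draw $t-1$ regular rounds by Lemma~\ref{lem:round}(c) and then an error by Lemma~\ref{lem:round}(a).

The second kind consists of $T$ regular rounds that never reach equality. Group the rounds into consecutive pairs. If such a sequence is drawn by Lemma~\ref{lem:round}(c), then no pair has both flags raised. The flags alone satisfy this condition with probability $r=(1-c_1^2)^{T/2}\le\gamma$. So, with probability $r/\eta$, draw $T$ regular rounds with the flags conditioned in this way.

In either case we return nothing if a draw gives nothing or if the instances become equal. The probabilities of the cases add up to at most $1$, and each bad outcome is returned with probability $w_\omega/\eta$.
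\end{proof}

\section{Running Time}\label{sec:time}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $A_h$ and $B_h$ be the largest expected costs of Witness and Transform at depth $h$, the latter on a uniform input. By Lemma~\ref{lem:slow}, both are $O(M^{C_0})$ for $h=H$. For $h<H$, the work outside the calls to these procedures is bounded in expectation by a fixed polynomial $P(T,h)$.

Each step of the path in Witness makes at most $\theta+\theta/(1-\theta)\le3\theta$ recursive calls in expectation. In Transform, step (1) finds an outcome with probability at most $\eta$. The expected number of bad outcomes in step (3) is at most $\eta/(1-\eta)\le2\eta$. So Transform calls itself at most $\eta(L+1)+2\eta L\le2\theta L$ times in expectation. Each such call has a uniform input, given the outcome that caused it. By \eqref{eq:small},
\[
A_h\le P(T,h)+\tfrac12A_{h+1},\qquad B_h\le P(T,h)+A_h+\tfrac12B_{h+1}.
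\]
Therefore $A_0$ and $B_0$ are at most a polynomial in $T$ plus $O(H2^{-H}M^{C_0})$. The last term is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Let $I=(d,F)$ and ignore the vertices of degree zero. We use Tutte's construction. For each allowed pair $uv$, take two adjacent nodes $u_v$ and $v_u$. For each vertex $u$, take $d_u$ inner nodes, each adjacent to all the nodes $u_v$. This graph has $O(M^2)$ nodes. Its perfect matchings correspond $(\prod_v d_v!)$-to-one to the elements of $\cL(I)$.

Consider a matching that misses two nodes. After at most two local changes, it is either perfect or misses two inner nodes. In the second case it represents a graph with degrees $d-e_u-e_v$ for some $u,v$. By Lemma~\ref{lem:crude}, the ratio of near-perfect to perfect matchings is therefore at most $M^{O(1)}$. Under this condition, Jerrum and Sinclair \cite{JS89} give a lazy symmetric Markov chain on the perfect and near-perfect matchings with spectral gap at least $M^{-O(1)}$.

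Let $\nu$ be the uniform distribution on its states, and put $\delta_0=2^{-M^3}$. Start at a perfect matching found by Edmonds' algorithm. After polynomially many steps, the law $\nu'$ of the chain satisfies $(1-\delta_0)\nu'\le\nu$ pointwise. With probability $1-\delta_0$ we output the state of the chain. With probability $\delta_0$ we compute $\nu'$ exactly, in time $2^{O(M^2\log M)}$, and draw from $(\nu-(1-\delta_0)\nu')/\delta_0$. The result has law $\nu$, and the expected time is polynomial. We repeat until the matching is perfect. This correction is a known device; see \cite{GLMP,OAI}.

For the coin, let $\beta=\beta(I,I')\le\theta/2$. Inspect $M^4$ independent uniform graphs, and let $\hat\beta$ be the fraction of bad outcomes. A coin with bias $\min(1,\hat\beta/\theta)$ shows heads with some overall probability $f$. Since $\theta/2\ge M^{-1/2}$, Hoeffding's inequality gives
\[
0\le\beta/\theta-f\le e^{-2M^3}/\theta\le\delta_0/2 .
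\]
With probability $1-\delta_0$ we use this coin. With probability $\delta_0$ we compute $\beta$ and $f$ by exhaustive enumeration, in time $2^{O(M^2\log M)}$, and toss a coin with bias $f+(\beta/\theta-f)/\delta_0\in[0,1]$. Heads then has probability exactly $\beta/\theta$.
\end{proof}

\section{Switchings and Maximum Entropy Weights}\label{sec:estimates}

\subsection{Proof of Lemma \ref{lem:crude}}

We first show that every graph has many short alternating paths between any two vertices.

\begin{lemma}\label{lem:paths}
Let $G$ be a simple graph with degrees $d$, where $\|d-\bd\|_1\le2\log^3M$, and let $a,b$ be vertices. For some $1\le j\le C$, there are at least $cM^j$ sequences $(v_1,u_1),\dots,(v_j,u_j)$ of oriented edges of $G$ such that none of the pairs $av_1,u_1v_2,\dots,u_{j-1}v_j,u_jb$ is an edge.
\end{lemma}

\begin{proof}
Let $\Gamma(v)$ be the neighbourhood of $v$, and write $X^c$ for the complement of a vertex set $X$. Let $e(X,S)$ be the probability that a uniform oriented edge goes from $X$ to $S$. Put $g(X,S)=\sum_{v\in X,u\in S}\kappa_v\kappa_ug_{uv}$. Both marginals of $g$ equal $\kappa$, and both marginals of $e$ are within $o(1)$ of $\kappa$ in $\ell_1$.

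Put $\sigma=\tau^2/2$. We claim that $\kappa(\Gamma(v)^c)\ge\sigma$ for every $v$. If $d_v\le M^{1/4}$, then $\kappa(\Gamma(v))=o(1)$. Otherwise $\sum_{u\in\Gamma(v)}\kappa_ug_{uv}\le(1-\tau)d_v/\bd_v=1-\tau+o(1)$, and the claim follows from $g_{uv}\le1/\tau$.

Put $\alpha=\tau^5/30$. For a set $S$, let $X=\{v:\kappa(S\setminus\Gamma(v))\le\alpha\}$. The non-adjacent pairs contribute at most $\alpha/\tau$ to $g(X,S)$, and each edge contributes at most $(1-\tau)/M$. Hence
\[
e(X,S)\ge(1+\tau)\,g(X,S)-2\alpha/\tau-o(1).
\]
Comparing marginals gives $e(X^c,S^c)-g(X^c,S^c)=e(X,S)-g(X,S)+o(1)$. Since $g_{uv}\ge\tau$, we obtain
\begin{equation}\label{eq:expand}
\begin{split}
e(X^c,S^c)&\ge\tau\,\kappa(X^c)\kappa(S^c)+\tau^2\kappa(X)\kappa(S)-3\alpha/\tau\\
&\ge\tau^2\min\bigl(\kappa(S),\kappa(S^c)\bigr)-3\alpha/\tau .
\end{split}
\end{equation}

Draw independent uniform oriented edges $(v_i,u_i)$, and put $u_0=a$. Let $f_j(u)$ be the probability that $u_j=u$ and that $u_{i-1}v_i$ is a non-edge for all $i\le j$. Define
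\[
h_j=f_1+\dots+f_j,\qquad \delta_j=\sigma\alpha^{2j-2}/3,\qquad S_j=\{u:h_j(u)\ge\delta_j\kappa_u\}.
\]
The sets $S_j$ increase with $j$. The total of $f_1$ is at least $\sigma-o(1)$, and at most $\sigma/3$ of it lies outside $S_1$. So $\kappa(S_1)\ge\sigma/2$.

Let $X$ be the set defined above for $S=S_j$. Then
\[
h_{j+1}(u)\ge\sum_v e(v,u)\sum_{w\notin\Gamma(v)}h_j(w)\ge\delta_j\,\alpha\,e(X^c,u).
\]
Thus $S_{j+1}$ contains every $u$ with $e(X^c,u)\ge\alpha\kappa_u$. It follows that
\[
\kappa(S_{j+1}\setminus S_j)\ge e(X^c,S_j^c)-\alpha-o(1).
\]
By \eqref{eq:expand}, this is at least $\alpha$ as long as $\kappa(S_j)\le1-\sigma/2$. So $\kappa(S_J)\ge1-\sigma/2$ for $J=\lceil1/\alpha\rceil+1$. Since $\kappa(\Gamma(b)^c)\ge\sigma$, we get $\sum_{u\notin\Gamma(b)}h_J(u)\ge\delta_J\sigma/2$. One of the $J$ summands $f_j$ accounts for at least a $1/J$ share of this.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
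Fix $F$, and let $N(d)=Z(d,F)\prod_vd_v!$. This is the number of pairings of labelled half-edges that give a graph in $\cL(d,F)$. Let $d^+=d+e_a+e_b$. We show that
\begin{equation}\label{eq:N}
cM\,N(d)\le N(d^+)\le CM\,N(d).
\end{equation}

For the lower bound, let $(d,F)$ have size at most $2\log^3M$. Take a pairing counted by $N(d)$ and apply Lemma~\ref{lem:paths}. Discard the sequences that repeat a vertex, or that meet $a$, $b$ or a pair of $F$. Only $o(M^j)$ are lost, because all degrees are $O(\sqrt M)$. For each remaining sequence, replace the edges $v_iu_i$ by $av_1,u_1v_2,\dots,u_jb$. Reuse the same half-edges, together with the new ones at $a$ and $b$. The result is counted by $N(d^+)$.

A given result arises from at most $\|d\|_1^{j-1}$ operations of length $j$. Indeed, the new half-edge at $a$ identifies the half-edge at $v_1$. We then choose the half-edge at $u_1$, which identifies the one at $v_2$, and so on. The half-edge at $u_j$ is identified by the new half-edge at $b$. Giving an operation of length $j$ the weight $M^{-j}$ and counting in two ways, we get $cN(d)\le CN(d^+)/M$.

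For the upper bound, take a pairing counted by $N(d^+)$ and remove the two new half-edges together with their partners. Either they were paired with each other, or a pairing with degrees $d-e_u-e_v$ remains. So
\[
N(d^+)\le N(d)+\|d\|_1^2\max_{u,v}N(d-e_u-e_v),
\]
and the lower bound gives \eqref{eq:N}.

Since $\hZ(d^+,F)/\hZ(d,F)=M\prod_vd_v!\big/\bigl(y_ay_b\prod_vd_v^+!\bigr)$, inequality \eqref{eq:N} compares neighbours of type 2. If $d-d'=e_a-e_b$, then $d+e_a+e_b=d'+2e_a$ is a type 2 neighbour of both, which settles type 1. For type 3, let $F'=F\cup\{uv\}$. Testing $uv$ gives
\[
\zeta(d,F)=q_{uv}\,\zeta(d,F')+\frac{\rho_{uv}d_ud_v}{M}\,\zeta(d-e_u-e_v,F'),
\]
where the last term is absent if $d_ud_v=0$. By the type 2 case, the right side is within a constant factor of $\zeta(d,F')$.

Finally, every instance is joined to $(\bd,\emptyset)$ by a path of neighbours of decreasing size. As $\bd$ is graphical, all these counts are positive.
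\end{proof}

\subsection{Proof of Lemma \ref{lem:fit}}

Put $t_v=\bd_v/\sqrt M$, so that $t_v\le\tau^{-1/2}$.

\begin{lemma}\label{lem:field}
There is a constant $K=K(\tau)$ and a $K$-Lipschitz function $Y:[0,\max_vt_v]\to[2/K,K/2]$ such that, for every $t$ in its domain,
\begin{equation}\label{eq:field}
\sum_v\kappa_v\,\frac{Y(t)Y(t_v)}{1+t\,t_v\,Y(t)Y(t_v)}=1 .
\end{equation}
\end{lemma}

\begin{proof}
On the vertices of positive degree, consider
\[
\Phi(z)=\frac12\sum_{u,v}\kappa_u\kappa_v\,\phi_{uv}(z_u+z_v),\qquad
\phi_{uv}(w)=\frac{\log(1+t_ut_ve^w)}{t_ut_v}-g_{uv}w .
\]
The linear terms add up to $-\sum_u\kappa_uz_u$, so $\Phi$ does not depend on $g$. Let $w_0=\log(2/\tau^2)$. Since $t_ut_v\le(1-\tau)/g_{uv}$ and $g_{uv}\le1/\tau$,
\begin{equation}\label{eq:slope}
\frac{e^w}{1+t_ut_ve^w}\ge\frac{g_{uv}}{1-\tau/2}\qquad\text{for }w\ge w_0 .
\end{equation}
Also $\phi_{uv}(w)\ge\tau|w|$ for $w\le0$. Hence $\phi_{uv}(w)\ge c|w|-C$ for all $w$. Using $2|z_u|\le|z_u+z_v|+|z_u+z_{v'}|+|z_v+z_{v'}|$, we get $\Phi(z)\ge c\sum_u\kappa_u|z_u|-C$. As $\Phi(0)\le1/2$, there is a minimizer $z$, and it satisfies $\sum_u\kappa_u|z_u|\le C$. With $y=e^z$, stationarity says
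\[
\sum_v\kappa_v\,\frac{y_uy_v}{1+t_ut_vy_uy_v}=1\qquad\text{for all }u .
\]

Suppose that $z_u$ exceeds a large constant. By Markov's inequality, $z_u+z_v\ge w_0$ for all $v$ outside a set of $\kappa$-mass $\tau^2/4$. Then \eqref{eq:slope} makes the last sum at least $(1-\tau/4)/(1-\tau/2)>1$, a contradiction. So $y_u\le C$ for all $u$. The equation also gives $y_u\max_vy_v\ge1$, so $y_u\ge1/C$.

Let $\Psi(t,Y)=\sum_v\kappa_vYy_v/(1+t\,t_vYy_v)$. This is increasing in $Y$ and decreasing in $t$. For $0\le t\le\max_vt_v$, it is at most $1$ at $Y=1/C$. It is at least $1$ at $Y=y_u$, where $u$ has maximum degree. So $\Psi(t,Y)=1$ has a unique solution $Y(t)\in[1/C,C]$, and $Y(t_v)=y_v$. In this region $\partial_Y\Psi\ge c$ and $|\partial_t\Psi|\le C$, so $Y$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
(a) Let $\gamma'$ be a small constant multiple of $\gamma_0$, and let $w$ be the power of two in $(\gamma'\sqrt M/2,\gamma'\sqrt M]$. Put $v$ in class $\lfloor\bd_v/w\rfloor$. There are $O(1)$ classes.

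Their $\kappa$-masses can be found in constant time. Group the vertices by the bit length and the leading $b$ bits of their degree, for a large constant $b$, and keep the total degree of each group. An update changes $O(1)$ of these counters. The degrees between $w$ and $\sqrt{M/\tau}$ fall into $O(1)$ groups, each contained in one class. Class $0$ has the remaining mass.

Give all vertices of class $i$ a common value $y_i$, a multiple of $\gamma'$ in $[1/K,K]$. Between classes $i$ and $j$ put $q_{ij}=(1+y_iy_j\,ij\,w^2/M)^{-1}$. The first condition of Definition~\ref{def:fit} then holds with error $O(\gamma')$. By Lemma~\ref{lem:field}, so does the second if $y_i$ is obtained by rounding $Y(iw/\sqrt M)$. There are only $O(1)$ choices of $(y_i)$, and each can be checked from the class masses. So we find a $\gamma_0$-fit by exhaustive search.

(b) Choose an integer $B\ge1+K^2/\tau$, and let
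\[
Q(x)=\frac1B\sum_{j<D}\Bigl(1-\frac{1+x}{B}\Bigr)^j,\qquad D=O(\log M),
\]
with $D$ large enough that $Q(x)$ is within $M^{-10}$ of $1/(1+x)$ on $[0,B-1]$. We take $q_{uv}=Q(x_{uv})$. Then $s_u$ is determined by $y_u$, $\bd_u$ and the power sums $\sum_v(\bd_vy_v)^j$ for $1\le j\le D$. It can be evaluated exactly in time $\tO(1)$.

Divide the sequences $d^{(t)}$ into segments of $\lceil\sqrt M\rceil$ steps. For the last sequence of a segment, we compute $Y(k/\sqrt M)$ within $1/M$ for all integers $k$ up to its maximum degree. To do so, minimize $\Phi$ over the vectors $z$ that depend only on the degree and satisfy $|z_u|\le\log K$. There are $O(\sqrt M)$ variables, each of $\kappa$-mass at least $1/M$. On this box $c\le\phi_{uv}''\le C$. Moreover,
\[
\sum_{u,v}\kappa_u\kappa_v(z_u+z_v)^2=2\sum_u\kappa_uz_u^2+2\Bigl(\sum_u\kappa_uz_u\Bigr)^2 .
\]
So $\Phi$ is strongly convex and smooth in $L^2(\kappa)$, with constants depending only on $\tau$. Projected gradient descent reaches accuracy $M^{-5}$ in $O(\log M)$ iterations. Each iteration takes time $\tO(\sqrt M)$ using $Q$ and the power sums. The remaining values of $Y$ follow by bisection. The total over all segments is $\tO(M)$.

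Within a segment, give a vertex of current degree $k$ the computed value of $Y(k/\sqrt M)$, and update the power sums at each step. The maximum degree does not decrease with $t$, so this value is available. View $d^{(t)}$ as an assignment of $M$ half-edges to vertices. Over one segment, only $O(\sqrt M)$ half-edges see the degree of their vertex change. Hence \eqref{eq:field} gives $s_u=1+O(M^{-1/2})$ throughout the segment.
\end{proof}

\section{Bounding the Variance of the Counting Estimate}\label{sec:var}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $I,I'$ be the instances of step $t$. Write $\beta_t=\beta(I,I')$, $\beta'_t=\beta(I',I)$ and $R_t=\hZ(I')/\hZ(I)$, all for the fit used in that step. If the step moves a unit of degree from the auxiliary vertex $u$ to $v$, then $R_t=y_u/(y_v\,d^{(t)}_v)$. We have $|\cL(d^{(0)})|=(M-1)!!$, so \eqref{eq:ratio} gives
\[
|\cL(\bd)|=(M-1)!!\,\prod_{t=1}^MR_t\,\frac{1-\beta_t}{1-\beta'_t}.
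\]

By Lemma~\ref{lem:correct}, the variables $b_t$ are independent, with mean $\beta_t$ and variance at most $\theta^2/(4k)$. Let $X=\prod_t(1-b_t)$. Then $\Eb X=\prod_t(1-\beta_t)$. Since $\beta_t\le1/2$,
\[
\frac{\operatorname{Var}X}{(\Eb X)^2}\le\Bigl(1+\frac{\theta^2}{k}\Bigr)^M-1\le\frac{\ep^2}{200}.
\]
The same holds for $\prod_t(1-b'_t)$. By Chebyshev's inequality, both products are within a factor $1\pm\ep/4$ of their means with probability at least $0.84$. In that case $N$ is within a factor $1\pm2\ep/3$ of $|\cL(\bd)|$. Floating-point arithmetic with $O(\log(M/\ep))$ bits keeps the total error below $\ep$. Taking the median lowers the failure probability to $\delta$.

Finally, $\theta=O(\gamma\log M)=O(M^{-1/2}\log^5M)$, so $k=O(\ep^{-2}\log^{10}M)$. One value of $N$ needs $2Mk$ calls of Witness. By Lemmas~\ref{lem:fit}(b) and~\ref{lem:time}, these take expected time $\tO(M\ep^{-2})$, including the computation of the fits.
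\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} K. Anand and M. Jerrum, Perfect sampling in infinite spin systems via strong spatial mixing, \emph{SIAM J. Comput.} 51 (2022).

\bibitem{AGW} A. Arman, P. Gao and N. Wormald, Fast uniform generation of random graphs with given degree sequences, \emph{Random Structures Algorithms} 59 (2021); arXiv:1905.03446.

\bibitem{BH} A. Barvinok and J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, \emph{Random Structures Algorithms} 42 (2013).

\bibitem{BKS} M. Bayati, J. H. Kim and A. Saberi, A sequential algorithm for generating random graphs, \emph{Algorithmica} 58 (2010); arXiv:cs/0702124.

\bibitem{CDS} S. Chatterjee, P. Diaconis and A. Sly, Random graphs with a given degree sequence, \emph{Ann. Appl. Probab.} 21 (2011).

\bibitem{CDG} C. Cooper, M. Dyer and C. Greenhill, Sampling regular graphs and a peer-to-peer network, \emph{Combin. Probab. Comput.} 16 (2007).

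\bibitem{FVY} W. Feng, N. K. Vishnoi and Y. Yin, Dynamic sampling from graphical models, STOC 2019.

\bibitem{FH} J. A. Fill and M. Huber, The randomness recycler: a new technique for perfect sampling, FOCS 2000.

\bibitem{FQW} W. Fu, Q. Qin and G. Wang, Spectral gap for the binary fixed-margin swap chain, arXiv:2606.22636 (2026).

\bibitem{GLMP} A. G\"obel, J. Liu, P. Manurangsi and M. Pappik, Perfect sampling from rapid mixing, preprint (2024).

\bibitem{JMS} M. Jerrum, B. D. McKay and A. Sinclair, When is a graphical sequence stable?, in \emph{Random Graphs, Vol. 2}, Wiley (1992).

\bibitem{JS89} M. Jerrum and A. Sinclair, Approximating the permanent, \emph{SIAM J. Comput.} 18 (1989).

\bibitem{JS90} M. Jerrum and A. Sinclair, Fast uniform generation of regular graphs, \emph{Theoret. Comput. Sci.} 73 (1990).

\bibitem{KVV} I. Kryven, R. Versendaal and M. de Vries, Unified framework for asymptotically uniform iterative construction of generalised random graphs with local constraints, arXiv:2608.07239 (2026).

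\bibitem{LW} A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, arXiv:1702.08373.

\bibitem{MW} B. D. McKay and N. C. Wormald, Uniform generation of random regular graphs of moderate degree, \emph{J. Algorithms} 11 (1990).

\bibitem{OAI} OpenAI, Polynomial mixing of the switch chain for every graphical degree sequence, preprint (2026), github.com/openai/math.

\bibitem{RW} O. Riordan and N. Wormald, Linear time sampling of regular graphs via reciprocal rejection, arXiv:2612.44074.

\bibitem{SW} A. Steger and N. C. Wormald, Generating random regular graphs quickly, \emph{Combin. Probab. Comput.} 8 (1999).

\end{thebibliography}
\end{document}
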